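\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\def\p#1{{\bP^{#1}}}

\title[Instanton bundles from an explicit matrix]{Instanton bundles on the blow up of $\p3$ at a point\\ from an explicit matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

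\subjclass[2020]{Primary: 14J60. Secondary: 14J45, 14D21.}
\keywords{Fano threefold, instanton bundle, monad, $\mu$--stable bundle}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Casnati, Coskun, Genc and Malaspina on the existence of stable, earnest, generically trivial and unobstructed instanton bundles on the blow up of $\p3$ at a point. The bundles are defined by an explicit matrix of linear forms, and their properties are read off from that matrix. We also recover the generically smooth component of the moduli space which contains them.
\end{abstract}

\maketitle

\section{Introduction}
We work over $\bC$. Let $\sigma\colon F\to\p3$ be the blow up of a point $P$, let $E$ be its exceptional divisor and let $\pi\colon F\to\p2$ be the projection from $P$. Put $\cO_F(\xi):=\sigma^*\cO_{\p3}(1)$, $\cO_F(f):=\pi^*\cO_{\p2}(1)$ and $h:=\xi+f$. Then $\omega_F\cong\cO_F(-2h)$, so that $F$ is a Fano threefold of index $2$. Slopes are computed with respect to $h$, and a {\sl line} on $F$ is a smooth rational curve of $h$--degree $1$.

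The notion of instanton bundle was carried from $\p3$ to Fano threefolds of Picard number $1$ in \cite{Fa,Kuz}, and to the flag threefold in \cite{MMP}. In \cite{CCGM}, Casnati, Coskun, Genc and Malaspina extended it to all Fano threefolds. On $F$ their definitions take the following form.

\begin{definition}
An {\sl instanton bundle} on $F$ is a $\mu$--semistable vector bundle $\cE$ of rank $2$ with $c_1(\cE)=0$ and $h^0\big(F,\cE\big)=h^1\big(F,\cE(-h)\big)=0$. Its {\sl charge} is $c_2(\cE)$. It is called
\begin{itemize}
\item {\sl generically trivial} if it is trivial on the general line of each component of the Hilbert scheme of lines of $F$;
\item {\sl earnest} if $h^1\big(F,\cE(-h-D)\big)=0$ for every smooth integral divisor $D\subseteq F$.
\end{itemize}
\end{definition}

Our aim is a simple proof of their existence theorem \cite[Theorem 1.7]{CCGM}.

\begin{theorem}
\label{tMain}
Let $\alpha,\beta\ge0$ be integers with $2\alpha+\beta\ge2$. Then $F$ carries a $\mu$--stable, earnest, generically trivial instanton bundle $\cE$ of charge $\alpha\xi^2+\beta f^2$ with
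$$
\dim\Ext^1_F\big(\cE,\cE\big)=8\alpha+4\beta-3,\qquad \Ext^2_F\big(\cE,\cE\big)=\Ext^3_F\big(\cE,\cE\big)=0.
$$
\end{theorem}

In \cite{CCGM} the bundle comes from a union of rational curves through the Serre correspondence, and stability is checked case by case with a Hoppe--type criterion. The longest part concerns earnestness. A Beilinson--type theorem on projective bundles, a cohomology table and the cohomology of the twists of $\pi^*\Omega^1_{\p2}$ are used to attach a monad to every instanton bundle \cite[Theorem 1.3]{CCGM}. This reduces earnestness to one vanishing, which is then obtained from a free resolution of points in $\p2$. The bundles of \cite{CCGM} were studied further in \cite{He}. Recently Genc and Malaspina \cite{GM} treated the threefolds $\bP(\cO_{\p2}\oplus\cO_{\p2}(e))$, with existence results for $e\le3$; their criterion for earnestness again rests on a Beilinson--type monad.

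None of these steps is needed here. In particular we neither use nor reprove the structure theorem \cite[Theorem 1.3]{CCGM}. Instead we write down one self--dual monad
\begin{equation}
\label{MonadIntro}
\cO_F(-\xi)^{\oplus\alpha}\oplus\cO_F(-f)^{\oplus\beta}\longrightarrow\cO_F^{\oplus2\alpha+2\beta+2}\longrightarrow\cO_F(\xi)^{\oplus\alpha}\oplus\cO_F(f)^{\oplus\beta},
\end{equation}
whose entries are the equations of $\alpha+\beta+1$ lines of $\p3$. The instanton vanishing and earnestness follow together from the shape of the monad. A single constant vector trivializes the bundle on both kinds of lines and on conics, which gives generic triviality and stability. The vanishing of $\Ext^2$ comes down to the fact that the equations of two skew lines span all linear forms. The only general tools are Serre duality, semicontinuity and, for the final dimension count, Riemann--Roch.

Several ingredients are borrowed. The configuration of curves is that of \cite[Construction 7.2]{CCGM}. The pattern of the matrix is that of the ADHM data of the 't Hooft and Jackiw--Nohl--Rebbi instantons \cite{JNR,CFGT}; see \cite{CHMS} for 't Hooft monads on projective spaces. Monads analogous to \eqref{MonadIntro} occur on the flag threefold in \cite{MMP}, and \cite[Example 3.4]{CCGM} deduces earnestness from them on that threefold. Computing $\Ext^2$ from the linearized monad equation is standard (see e.g. \cite{OT}), and so is deducing semistability from triviality on a line \cite[Lemma II.2.2.1]{OSS}. The contribution of this note is to adapt the matrix to $F$ and to derive the whole theorem from it.

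Section \ref{sGeneral} recalls some general facts, Section \ref{sBlow} describes $F$, and Section \ref{sProof} contains the proof of Theorem \ref{tMain}. Section \ref{sComponent} is a complement. There we check that the matrix yields all the bundles constructed in \cite{CCGM}, and we deduce the following statement, which is \cite[Theorem 1.8]{CCGM}. We write $\cI_F(c)$ for the locus of instanton bundles in the moduli space $\cM_F(2;0,c)$ of semistable bundles of rank $2$ with $c_1=0$ and $c_2=c$.

\begin{theorem}
\label{tComponent}
For $\alpha,\beta$ as in Theorem \ref{tMain}, the bundles of Construction \ref{conMatrix} below, which include those of \cite[Construction 7.2]{CCGM}, all lie on one irreducible component of $\cI_F(\alpha\xi^2+\beta f^2)$. This component is generically smooth of dimension $8\alpha+4\beta-3$.
\end{theorem}

\section{General facts}
\label{sGeneral}
Let $\cC^\bullet$ be a bounded complex of vector bundles on a projective variety, whose only cohomology sheaf is $\cF$, in degree $0$. The spectral sequence $H^q(\cC^p)\Rightarrow H^{p+q}(\cF)$ gives
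\begin{equation}
\label{Bound}
h^k(\cF)\le\sum_p h^{k-p}(\cC^p).
\end{equation}
If no $\cC^p$ has higher cohomology, it gives
\begin{equation}
\label{Sections}
H^k(\cF)\cong H^k\big(\Gamma(\cC^\bullet)\big),
\end{equation}
where $\Gamma(\cC^\bullet)$ is the complex of global sections.

A bundle of degree $0$ on $\p1$ is trivial if and only if its twist by $\cO_{\p1}(-1)$ has no sections. By semicontinuity, a bundle which is trivial on one member of an irreducible family of smooth rational curves is therefore trivial on the general member.

\section{The blow up of $\p3$ at a point}
\label{sBlow}
The classes $\xi$ and $f$ form a basis of $\operatorname{Pic}(F)$, and $E\sim\xi-f$. We have $\xi^2=\xi f$, $f^3=0$ and $\xi^3=\xi f^2=1$, hence $h^2=3\xi^2+f^2$.

The strict transform of a line of $\p3$ through $P$ is a fibre of $\pi$, of class $f^2$. We call it a {\sl fibre}. The strict transform of any other line of $\p3$ has class $\xi^2$, and we call it a {\sl conic}. The line bundle $\cO_F(a\xi+bf)$ has degree $a$ on fibres and degree $a+b$ on conics. The fibres cover $F$ and the conics cover $F\setminus E$. In particular $\cO_F(a\xi+bf)$ has no sections when $a+b<0$.

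Consider an integral curve or surface in $\p3$ of degree $d$ and multiplicity $m$ at $P$, so that $0\le m\le d$. The strict transform of the curve has $h$--degree $2d-m$, and that of the surface has class $(d-m)\xi+mf$. Since $h$ restricts to $\cO_{\p2}(1)$ on $E$, we obtain two facts.
\begin{itemize}
\item The lines on $F$ form two irreducible families: the fibres, and the lines in $E\cong\p2$.
\item Every integral divisor other than $E$ has class $a\xi+bf$ with $a,b\ge0$.
\end{itemize}

\begin{lemma}
\label{lLine}
The following vanishings hold.
\begin{enumerate}
\item $h^i\big(F,\cO_F(a\xi+bf)\big)=0$ for $i\ge1$, if $a\ge-1$ and $b\ge-2$, or if $(a,b)=(-2,0)$.
\item $h^i\big(F,\cO_F(-a\xi-bf)\big)=0$ for $i\le2$, if $a\ge1$ and $b\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\pi$ identifies $F$ with $\bP(\cO_{\p2}\oplus\cO_{\p2}(1))$, with tautological class $\xi$. So for $a\ge-1$ we have
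$$
H^i\big(F,\cO_F(a\xi+bf)\big)\cong\bigoplus_{j=0}^aH^i\big(\p2,\cO_{\p2}(b+j)\big)
$$
(see \cite[Exercise III.8.4]{Ha1}). This gives the first case of (1), and (2) is its Serre dual. Finally $\cO_F(-2\xi)$ is Serre dual to $\cO_F(-2f)$, all of whose cohomology vanishes by the same formula.
\end{proof}

We regard $\cO_F(f)=\cO_F(\xi-E)$ as a subsheaf of $\cO_F(\xi)$. Then $W:=H^0\big(F,\cO_F(\xi)\big)$ is the space of linear forms on $\p3$, and $W':=H^0\big(F,\cO_F(f)\big)$ is the subspace of those vanishing at $P$. Likewise the sections of $\cO_F(2\xi)$, $\cO_F(\xi+f)$ and $\cO_F(2f)$ are respectively all quadratic forms, those vanishing at $P$ and those singular at $P$. These three spaces are $WW$, $WW'$ and $W'W'$, where juxtaposition denotes the span of the products.

\section{The proof of Theorem \ref{tMain}}
\label{sProof}

\begin{construction}
\label{conMatrix}
Let $n:=\alpha+\beta$. Choose lines $\ell_0,\dots,\ell_n\subseteq\p3$, not all in one plane, such that $\ell_0,\dots,\ell_\beta$ pass through $P$, the other $\alpha$ do not, and no two meet outside $P$. The hypothesis $2\alpha+\beta\ge2$ makes this possible, because either $\alpha\ge1$ and $\ell_0,\ell_n$ are skew, or there are at least three lines through $P$. The strict transforms $X_0,\dots,X_n\subseteq F$ are pairwise disjoint.

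Put $(D_i,W_i):=(f,W')$ for $i\le\beta$ and $(D_i,W_i):=(\xi,W)$ for $i>\beta$. Let $s_i=(z_i,w_i)$ be a pair of linear equations of $\ell_i$, and let $U_i\subseteq W_i$ be their span. As a section of $\cO_F(D_i)^{\oplus2}$, the pair $s_i$ has zero scheme $X_i$. The conditions on the lines give
\begin{equation}
\label{Span}
U_i+U_j=W_i+W_j\quad\text{for $i\ne j$},\qquad\qquad U_0\cap\dots\cap U_n=0.
\end{equation}

Let $V:=V_0\oplus\dots\oplus V_n$ with $V_i:=\bC^2$, endowed with the symplectic form $\langle u,u'\rangle:=\sum_i\det(u_i,u_i')$. Let $v_1,\dots,v_n$ be the rows of the matrix
$$
\begin{pmatrix}
s_0&s_1&0&\cdots&0\\
s_0&0&s_2&\cdots&0\\
\vdots&\vdots&&\ddots&\vdots\\
s_0&0&0&\cdots&s_n
\end{pmatrix}.
$$
Thus $v_i\in V\otimes W_i$ is a section of $V\otimes\cO_F(D_i)$. Since $\det(s_k,s_k)=0$, we have $\langle v_i,v_j\rangle=0$ for all $i,j$.

The rows are linearly independent at each $x\in F$. Indeed, in a relation among them, the $V_i$--component shows that the coefficient of $v_i$ is zero unless $x\in X_i$. This leaves at most one index $i$. For that index $v_i(x)\ne0$, because $s_0$, viewed as a section of $\cO_F(D_i)^{\oplus2}$, has no zeros on $X_i$: the curve $X_i$ misses $X_0$, and it also misses $E$ when $D_i=\xi$.

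Hence the rows embed $\cA:=\bigoplus_{i=1}^n\cO_F(-D_i)$ as an isotropic subbundle of $V\otimes\cO_F$. We obtain the monad
$$
\cC^\bullet\colon\qquad 0\longrightarrow\cA\longrightarrow V\otimes\cO_F\longrightarrow\cA^\vee\longrightarrow0
$$
in degrees $-1,0,1$, whose second map is $u\mapsto(\langle v_i,u\rangle)_i$. Its cohomology $\cE:=\cA^\perp/\cA$ is a symplectic vector bundle of rank $2$. The total Chern class of $\cE$ is $\prod_{i=1}^n(1-D_i^2)^{-1}$, so $c_1(\cE)=0$ and $c_2(\cE)=\alpha\xi^2+\beta f^2$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{tMain}]
We show that every bundle $\cE$ of Construction \ref{conMatrix} has the required properties.

\medbreak
\noindent{\it Step 1: the vanishing of $h^1$.}
Let $M=a\xi+bf$ with $a\ge1$, $b\ge0$ and $a+b\ge2$. By \eqref{Bound},
$$
h^1\big(F,\cE(-M)\big)\le h^2\big(F,\cA(-M)\big)+h^1\big(F,V\otimes\cO_F(-M)\big)+h^0\big(F,\cA^\vee(-M)\big).
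$$
The first two terms vanish by Lemma \ref{lLine}(2). The third vanishes because $D_i-M$ has degree $1-a-b<0$ on conics. This applies to $M=h$, to $M=h+E=2\xi$, and to $M=h+D$ for every integral divisor $D\ne E$. So the instanton vanishing and the vanishings defining earnestness hold.

\medbreak
\noindent{\it Step 2: the vanishing of $h^0$.}
By Lemma \ref{lLine}(1) and \eqref{Sections}, each section of $\cE$ comes from a vector $u\in V$ orthogonal to all the rows, that is,
$$
\det(s_0,u_0)+\det(s_i,u_i)=0\qquad\text{for $i=1,\dots,n$}.
$$
The linear form $\det(s_0,u_0)$ then lies in every $U_i$, so it is zero by \eqref{Span}. Since $z_i$ and $w_i$ are independent, $u_i=0$ for all $i\ge0$. Thus $h^0\big(F,\cE\big)=0$.

\medbreak
\noindent{\it Step 3: lines and conics.}
Take a plane $\Pi$ containing $\ell_0$ and no other $\ell_i$. Its equation is $\det(s_0,u_0)$ for some non--zero $u_0\in V_0$. Let $S$ be its strict transform, and let $Z:=S\cap(X_1\cup\dots\cup X_n)$. The fibres $X_1,\dots,X_\beta$ miss $S$, so $Z$ consists of $\alpha$ points, none of them on $E$.

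Along $S$ the constant vector $u:=(u_0,0,\dots,0)$ is orthogonal to all the rows, hence it defines a section of $\cE\vert_S$. At a point of $S\setminus Z$ none of $s_1,\dots,s_n$ vanishes, so $u$ is not a combination of the rows, and the section is non--zero there. Consequently, on any smooth rational curve in $S\setminus Z$, the bundle $\cE$ is an extension of $\cO_{\p1}$ by $\cO_{\p1}$, hence trivial.

Three such curves are the fibre $X_0$, the line $S\cap E$ and the conic over a general line of $\Pi$. Therefore $\cE$ is trivial on the general fibre, on the general line in $E$ and on the general conic. In particular it is generically trivial.

\medbreak
\noindent{\it Step 4: stability.}
The double dual of a rank $1$ subsheaf of $\cE$ is a line bundle $\cO_F(-N)$ of the same slope, with a non--zero map to $\cE$. Write $N=a\xi+bf$. The map remains non--zero on the general fibre and on the general conic, where $\cE$ is trivial. Hence $a\ge0$ and $a+b\ge0$. Moreover $N\ne0$ by Step 2. So $Nh^2=3(a+b)+a>0$, and $\cE$ is $\mu$--stable.

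\medbreak
\noindent{\it Step 5: the groups $\Ext^2$ and $\Ext^3$.}
The complex $\cC^\bullet\otimes\cC^\bullet$ lies in degrees $-2,\dots,2$, and its only cohomology sheaf is $\cE\otimes\cE\cong\cE^\vee\otimes\cE$, in degree $0$. Its terms are sums of line bundles $\cO_F(a\xi+bf)$ with $\vert a\vert+\vert b\vert\le2$, which have no higher cohomology by Lemma \ref{lLine}(1). By \eqref{Sections}, $\Ext^3_F\big(\cE,\cE\big)=0$, and $\Ext^2_F\big(\cE,\cE\big)$ is the cokernel of the last differential on global sections. Up to signs which do not affect its image, this is the map
\begin{gather*}
d\colon\bigoplus_{j=1}^n(V\otimes W_j)\oplus\bigoplus_{i=1}^n(V\otimes W_i)\longrightarrow\bigoplus_{i,j=1}^nW_iW_j,\\
\big((p_j),(q_i)\big)\longmapsto\big(\langle v_i,p_j\rangle+\langle q_i,v_j\rangle\big)_{i,j}.
\end{gather*}

We prove that $d$ is surjective. Let $I_{ij}\subseteq W_iW_j$ be the intersection of the image of $d$ with the $(i,j)$ summand. If the only non--zero argument is $p_j\in V_i\otimes W_j$, with $i\ge1$, then the only possibly non--zero entry of the result is $\det(s_i,p_j)$, in position $(i,j)$. Hence $U_iW_j\subseteq I_{ij}$, and symmetrically $W_iU_j\subseteq I_{ij}$.

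Let $i\ne j$. By symmetry we may assume $W_j\subseteq W_i$, and then \eqref{Span} gives
$$
W_iW_j=(U_i+U_j)W_j\subseteq U_iW_j+W_iU_j\subseteq I_{ij}.
$$
So the image of $d$ contains all the off--diagonal summands. Now let the only non--zero argument be $p_j\in V_0\otimes W_j$. The result is concentrated in column $j$, and its diagonal entry is $\det(s_0,p_j)$. Subtracting the off--diagonal entries, we get $U_0W_j\subseteq I_{jj}$. By \eqref{Span} again, $W_jW_j=(U_0+U_j)W_j\subseteq I_{jj}$. Thus $\Ext^2_F\big(\cE,\cE\big)=0$.

\medbreak
\noindent{\it Step 6: the dimension of $\Ext^1$.}
Since $\mathrm{ch}(\cE^\vee\otimes\cE)=4-4c_2(\cE)$ and $\omega_F\cong\cO_F(-2h)$, Riemann--Roch gives
$$
\chi(\cE^\vee\otimes\cE)=4\chi(\cO_F)-4c_2(\cE)h=4-8\alpha-4\beta.
$$
The bundle $\cE$ is simple by Step 4, so Step 5 yields $\dim\Ext^1_F\big(\cE,\cE\big)=8\alpha+4\beta-3$.
\end{proof}

\section{The component of $\cI_F(\alpha\xi^2+\beta f^2)$}
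\label{sComponent}
The bundles of \cite[Construction 7.2]{CCGM} have the form $\cF(-f)$, where $\cF$ has rank $2$, determinant $\cO_F(2f)$, and a section whose zero scheme is a union of $\beta+1$ general fibres and $\alpha$ general conics. The following proposition shows that they are among ours.

\begin{proposition}
\label{pCompare}
Let $X:=X_0\cup\dots\cup X_n$ be as in Construction \ref{conMatrix}. Let $\cF$ be a bundle of rank $2$ with $\det(\cF)\cong\cO_F(2f)$, having a section with zero scheme $X$. Then $\cF\cong\cE(f)$ for a suitable choice of the equations $s_i$.
\end{proposition}
\begin{proof}
We use the uniqueness part of the Serre correspondence (see \cite[Section 1]{Ha2} or \cite[Section I.5]{OSS}), in the following form. Fix the isomorphism $\det(\cF)\cong\cO_F(2f)$ and call the section $t$. Its derivative along $X$ gives an isomorphism $\det(dt)\colon\det(\cN_{X\vert F})\to\cO_X(2f)$. The Koszul complex of $t$ presents $\cF$ as an extension of $\cI_{X\vert F}(2f)$ by $\cO_F$. Up to a universal sign, the natural map
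$$
\Ext^1_F\big(\cI_{X\vert F}(2f),\cO_F\big)\longrightarrow H^0\big(X,\det(\cN_{X\vert F})(-2f)\big)
$$
sends the class of this extension to $\det(dt)^{-1}$. The map is injective because $h^1\big(F,\cO_F(-2f)\big)=0$. Hence $X$ and $\det(dt)$ determine $\cF$.

Now $(s_0,0,\dots,0)$ is orthogonal to all the rows, so it defines a section $\tau$ of $\cE(f)$. As in Step 3, $\tau$ has no zeros outside $X$. Near $X_i$ the inclusion $\cO_F(f)\subseteq\cO_F(D_i)$ is an equality, and $\tau$ is represented there by $\pm s_i$ placed in the block $V_i$ (for $i\ge1$, subtract $v_i$). Along $X_i$ the block $V_i$ lies in $\cA^\perp$ and maps isometrically onto $\cE\vert_{X_i}$. Therefore $d\tau=\pm ds_i$ along $X_i$. It follows that the zero scheme of $\tau$ is $X$, and that $\det(d\tau)=dz_i\wedge dw_i$ on $X_i$.

Since $X_i\cong\p1$, on $X_i$ we have $\det(dt)=c_i\,dz_i\wedge dw_i$ for a constant $c_i\ne0$. After replacing each $z_i$ by $c_iz_i$ we get $\det(d\tau)=\det(dt)$, whence $\cE(f)\cong\cF$.
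\end{proof}

\begin{proof}[Proof of Theorem \ref{tComponent}]
The tuples $(s_0,\dots,s_n)$ allowed in Construction \ref{conMatrix} form a non--empty open subset $T$ of the vector space $\bigoplus_{i=0}^nW_i^{\oplus2}$. The matrix defines a monad on $F\times T$, hence a family of stable bundles and a morphism $T\to\cM_F(2;0,\alpha\xi^2+\beta f^2)$. Its image is irreducible, and by Proposition \ref{pCompare} it contains all the bundles of \cite[Construction 7.2]{CCGM}.

At a stable bundle $\cE$ with $\Ext^2_F\big(\cE,\cE\big)=0$, the moduli space is smooth of dimension $\dim\Ext^1_F\big(\cE,\cE\big)$ (see \cite[Corollary 4.5.2]{HL}). Moreover, being an instanton bundle is an open condition. By Section \ref{sProof}, the image of $T$ therefore consists of smooth points of $\cI_F(\alpha\xi^2+\beta f^2)$ of local dimension $8\alpha+4\beta-3$. Being irreducible, it lies in exactly one component, which is generically smooth of that dimension.
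\end{proof}

\end{document}
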